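\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}

\begin{document}

\title{A Unique Hyperbolic--Elliptic Transition at Every Amplitude in the Whitham System of the Modified Gardner Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the characteristic type of the full Whitham system for all periodic traveling waves of the modified Gardner equation. Among the waves with a given trough and crest, the type changes at most once: the system is strictly hyperbolic below a critical wavenumber and elliptic above it. The critical wavenumber is infinite exactly when the level midway between trough and crest is at most $1/6$. It is positive exactly when the solitary wave with the same trough and crest satisfies the Vakhitov--Kolokolov condition, which we show can fail although the flux is strictly convex. We also compute the finite-amplitude displacement of the recently obtained weakly nonlinear threshold. The proof rests on a sum-of-squares identity and uses neither integrability nor a small parameter. It extends to every convex polynomial flux of degree at most five, while an example of degree eight shows that convexity alone is insufficient.
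\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Slow variations of a periodic wavetrain are described by Whitham's averaged equations~\cite{Whitham}. Their characteristic velocities must be real if the wavetrain is to be modulationally stable~\cite{Lighthill}, and the usual construction of dispersive shock waves presupposes the same property~\cite{ElHoefer}. For the Korteweg--de Vries (KdV), modified KdV, and Gardner equations, the averaged system has Riemann invariants, and its type can be read off from the roots of a polynomial~\cite{Whitham,Driscoll,Kamchatnov}.

For generalized KdV equations, Bronski and Johnson~\cite{BJ} reduced modulational stability to the sign of the discriminant of a cubic. Johnson and Zumbrun~\cite{JZ} identified this cubic with the characteristic polynomial of the Whitham system. Its coefficients are period integrals, and in nonintegrable cases the sign has been studied numerically or in limiting regimes~\cite{BJK,BHJ}. Small-amplitude waves are treated in Refs.~\cite{Grimshaw,Binswanger,Maspero,Kaushik}. Benzoni-Gavage, Mietka, and Rodrigues~\cite{BMR} determined the type near the harmonic and solitary-wave limits. These results do not say how often the type changes between the limits.

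Ozdemir, Demirci, and Peker Dobie~\cite{ODP} recently studied the modified Gardner equation
\begin{equation}
v_\tau+f(v)v_\xi+\varepsilon^2v_{\xi\xi\xi}=0,
\qquad f(v)=v-v^2+2v^3,
\label{eq:model}
\end{equation}
for which $f'(v)=\frac56+6(v-\frac16)^2$ and $f''(v)=12(v-\frac16)$. For a wave of mean $\bar v$, wavenumber $k$, and vanishingly small amplitude, they found that the type is decided by the sign of
\begin{equation}
\Delta(\bar v,k)=[f'(\bar v)]^2-3k^2f''(\bar v).
\label{eq:Delta}
\end{equation}
They left open whether the transition at $\Delta=0$ survives beyond leading order and, if so, how it moves.

We answer this question at all amplitudes. Let $m-a$ and $m+a$ be the trough and crest of the wave. Thus $m$ denotes the mid-level, and not the mean as in Ref.~\cite{ODP}. Up to translation, there is exactly one periodic wave for each $m\in\mathbb R$, $a>0$, and $k>0$. We prove four statements.

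First, for each $(m,a)$ there is a number $k_c(m,a)\in[0,\infty]$ such that the full Whitham system is
\begin{equation}
\text{strictly hyperbolic for }k<k_c(m,a),
\qquad
\text{elliptic for }k>k_c(m,a).
\label{eq:main}
\end{equation}
Here elliptic means that two characteristic velocities are nonreal. Where $0<k_c<\infty$, the function $k_c$ is real analytic, and at $k=k_c$ two velocities merge in a Jordan block.

Second, the two extreme cases are characterized by
\begin{equation}
k_c=\infty\iff m\le\tfrac16,
\qquad\qquad
k_c>0\iff \frac{dN}{dc}>0.
\label{eq:extremes}
\end{equation}
Here $N(c)$ is the integral of $(v-m+a)^2$ for the solitary wave of speed $c$ on the background $m-a$, and the derivative is evaluated at height $2a$. We show that $k_c>0$ whenever $a\le\sqrt5/3$, and that $k_c=0$ on a nonempty open set of $(m,a)$.

Third, for fixed $\bar v>1/6$ and $a\to0$, the transition occurs at
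\begin{equation}
\Delta(\bar v,k)+\tfrac14a^2[f''(\bar v)]^2=O(a^4).
\label{eq:shift}
\end{equation}
We also obtain its asymptotics as $m\downarrow1/6$ at arbitrary amplitude.

Fourth, Eq.~\eqref{eq:main} holds for every nonconstant, nondecreasing polynomial $f$ of degree at most four and for two further classes of nonlinearities, but fails for $f(v)=v^7$.

These results concern the modulation equations and long-wavelength perturbations. We do not address perturbations of arbitrary wavelength or the construction of dispersive shocks, and no numerical computation is used.

Section~\ref{sec:whitham} reduces the characteristic type to the sign of a single quantity. Section~\ref{sec:transition} proves that this quantity is monotone and derives the first three statements. Section~\ref{sec:other} treats other fluxes.

\section{Finite-Amplitude Whitham Modulation Theory}
\label{sec:whitham}

We first choose coordinates in which the wavenumber enters the profile equation through one additive constant. We then write the characteristic problem in these coordinates. Unless Eq.~\eqref{eq:model} is mentioned, $f$ may be any smooth function that is nondecreasing and nonconstant on $[m-a,m+a]$.

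\subsection{Periodic waves with prescribed trough and crest}

Let $W''=f$. A traveling wave $v(z)$, with $z=(\xi-c\tau)/\varepsilon$, satisfies
\begin{equation}
v_z^2=R(v)=2E+2C_1v+cv^2-2W(v),
\label{eq:profile}
\end{equation}
where $E$ and $C_1$ are constants. Put $v=m+ax$ and denote divided differences by square brackets. The conditions $R(m\pm a)=0$ determine $E$ and $C_1$ and give
\begin{equation}
R=a^2(1-x^2)G(x),
\qquad
G(x)=2W[m-a,m+ax,m+a]-c=\kappa+g(x),
\label{eq:G}
\end{equation}
where $\kappa=G(0)$. The function $g$ does not depend on $c$, and
\begin{equation}
\begin{aligned}
g(x)&=2ax\,W[m-a,m,m+ax,m+a],\\
g'(x)&=2a\,W[m-a,m+ax,m+ax,m+a].
\end{aligned}
\label{eq:g}
\end{equation}
A third divided difference of $W$ is an average of $f'/6$ with a weight that is positive between the extreme nodes. Hence $g'>0$ on $[-1,1]$, and the wave is periodic exactly when $\kappa>\kappa_s=-g(-1)>0$. Its period is $T=2\pi/k$, where
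\begin{equation}
\frac1k=\langle G^{-1/2}\rangle,
\qquad
\langle\phi\rangle=\frac1\pi\int_{-1}^1\frac{\phi(x)\,dx}{\sqrt{1-x^2}}.
\label{eq:k}
\end{equation}
It follows that $dk/d\kappa>0$, and that $k$ runs from $0$ to $\infty$ as $\kappa$ runs from $\kappa_s$ to $\infty$. The value $\kappa=\kappa_s$ gives the solitary wave.

Set $A_n=2a^nf^{(n)}(m)/(n+2)!$. For Eq.~\eqref{eq:model},
\begin{equation}
g=(A_1+A_3)x+A_2x^2+A_3x^3,
\qquad
A_1=\frac{af'(m)}3,\quad A_2=\Bigl(m-\frac16\Bigr)a^2,\quad A_3=\frac{a^3}5.
\label{eq:gMG}
\end{equation}

The ratio of the tangent slope of $g$ to its secant slope,
\begin{equation}
\varrho(x)=\frac{xg'(x)}{g(x)},\qquad \varrho(0)=1,
\end{equation}
will control the argument. For $0<x\le1$, the recurrence for divided differences gives the identity
\[
(1+x)[-1,x,x,1]=[-1,0,x,1]+x\,[0,x,x,1],
\]
and its mirror image holds for $x<0$. By Eq.~\eqref{eq:g},
\begin{equation}
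\varrho(x)=\frac{1+|x|\,\vartheta(x)}{1+|x|}\ge\frac12,
\label{eq:lower}
\end{equation}
where $\vartheta\ge0$ is a quotient of two averages of $f'$. For Eq.~\eqref{eq:model} we also have $2g-xg'=x[A_1+A_3(1-x^2)]$, which has the sign of $g$. Therefore
\begin{equation}
\tfrac12\le\varrho\le2
\label{eq:rhoMG}
\end{equation}
for every wave of the modified Gardner equation.

\subsection{The averaged system}

Let $M=\int_0^Tv\,dz$ and $P=\frac12\int_0^Tv^2dz$. On a traveling wave, the fluxes of $v$ and $v^2/2$ equal $cv+C_1$ and $cv^2/2-E$. Conservation of waves and the two averaged conservation laws therefore read
\begin{equation}
\Bigl(\frac1T\Bigr)_\tau+\Bigl(\frac cT\Bigr)_\xi=0,\quad
\Bigl(\frac MT\Bigr)_\tau+\Bigl(\frac{cM}T+C_1\Bigr)_\xi=0,\quad
\Bigl(\frac PT\Bigr)_\tau+\Bigl(\frac{cP}T-E\Bigr)_\xi=0.
\label{eq:whitham}
\end{equation}
A number $\lambda$ is a characteristic velocity if some nonzero variation $(\delta E,\delta C_1,\delta c)$ satisfies
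\begin{equation}
(c-\lambda)(\delta T,\delta M,\delta P)=T(\delta c,-\delta C_1,\delta E).
\label{eq:char}
\end{equation}

To evaluate these variations, introduce the linear functionals
\begin{equation}
\Lambda(\phi)=\langle x\phi'\rangle
=-\frac1\pi\,\mathrm{f.p.}\!\int_{-1}^1\frac{\phi\,dx}{(1-x^2)^{3/2}},
\qquad
L(\phi)=\Lambda(\phi\,G^{-3/2}),
\label{eq:Lambda}
\end{equation}
where f.p.\ is the Hadamard finite part. The two forms of $\Lambda$ agree by integration by parts. The functional $\Lambda$ annihilates constants and odd functions, and
\begin{equation}
\Lambda\bigl((x^2-1)\phi\bigr)=\langle\phi\rangle,
\qquad
\Lambda(x^{2n})=\frac{2n}{4^n}\binom{2n}{n}.
\label{eq:rules}
\end{equation}
In particular, $\Lambda(x^2)=1$, $\Lambda(x^4)=3/2$, and $\Lambda(x^6)=15/8$.

The variation of $R$ is $2p$, where $p=\delta E+v\,\delta C_1+v^2\delta c/2$. For any quadratic polynomial $q$, differentiation of the period integral gives
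\[
\delta\int_0^Tq\,dz=-2\,\mathrm{f.p.}\!\int_{m-a}^{m+a}\frac{pq\,dv}{R^{3/2}}=\frac{2\pi}{a^2}L(pq).
\]
Regarding $p$ and $q$ as polynomials in $x$, we can thus write Eq.~\eqref{eq:char} as
\begin{equation}
L(pq)=\mu\,(p''q-p'q'+pq'')\quad\text{for all quadratics }q,
\qquad
\lambda=c-\frac1{k\mu}.
\label{eq:pencil}
\end{equation}
The determinant of this problem is, up to normalization, the cubic of Refs.~\cite{BJ,JZ}.

\subsection{Characteristic structure}
\label{sec:structure}

In the language of classical invariant theory, that cubic is the resolvent of the binary quartic
\[
Q(\ell)=L(\ell^4),
\]
where $\ell$ ranges over real polynomials of degree at most one. We use $Q$ to put Eq.~\eqref{eq:pencil} in normal form.

The form $Q$ is not a product of four real linear forms. Otherwise, by Rolle's theorem, its directional derivatives would also split into real linear forms. But differentiation in the directions $x-1$ and $x+1$ gives
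\[
12L\bigl((x^2-1)\ell^2\bigr)=12\langle\ell^2G^{-3/2}\rangle,
\]
which is positive definite. Hence $Q$ is a product of two real quadratic forms, one of them positive definite. We diagonalize them simultaneously and rescale. This gives a basis $\ell_1,\ell_2$ with Wronskian $\pm1$ in which
\begin{equation}
Q(\alpha\ell_1+\beta\ell_2)=(\alpha^2+\beta^2)(n_1\alpha^2+n_2\beta^2),
\qquad n_1\ge n_2.
\label{eq:normal}
\end{equation}

Since $G$ is increasing, $(1-x)^4G^{-3/2}\le8(1-x)G(-1)^{-3/2}$, with equality only at $x=\pm1$. The right-hand side is annihilated by $\Lambda$, so Eq.~\eqref{eq:rules} gives $Q(1-x)>0$. Consequently $n_1>0$.

Put $j=(n_1+n_2)/6$. In the basis $(\ell_1^2,\ell_2^2,\ell_1\ell_2)$, the matrix of Eq.~\eqref{eq:pencil} and its roots are
\begin{equation}
\begin{pmatrix}
n_1&j-2\mu&0\\ j-2\mu&n_2&0\\ 0&0&j+\mu
\end{pmatrix},
\qquad
\mu_0=-j,\quad \mu_\pm=\frac{j\pm\sqrt{n_1n_2}}2.
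\label{eq:roots}
\end{equation}
If $n_2<0$, the roots $\mu_\pm$ are nonreal. If $n_2\ge0$, then $j>0$. In that case $j^2>n_1n_2$, since otherwise the form $L(p^2)$ would be positive semidefinite, whereas $L((1-x^2)^2)=-\langle(1-x^2)G^{-3/2}\rangle<0$. Thus $\mu_0<0<\mu_-\le\mu_+$, and all three velocities are real and finite. For $n_2=0$, the matrix has a one-dimensional kernel at the double root $\mu=j/2$.

We conclude that the system is strictly hyperbolic if $Q$ is positive definite, and elliptic if $Q$ takes a negative value. The only remaining case is $n_2=0$. It occurs exactly when $Q$ has a real double zero, and it produces a Jordan block.

\section{The Hyperbolic--Elliptic Transition}
\label{sec:transition}

We now fix the trough and crest and vary $\kappa$. The only additional property of $f$ that we need is
\begin{equation}
\varrho(x)<\frac{3+\sqrt5}2\qquad(-1\le x\le1).
\label{eq:slope}
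\end{equation}
By Eq.~\eqref{eq:rhoMG}, it holds for all waves of Eq.~\eqref{eq:model}. Together with Eq.~\eqref{eq:lower}, it implies $3\varrho-1-\varrho^2>0$.

\subsection{A monotonicity identity}

For real $\sigma$, define
\begin{equation}
\Psi(\sigma,\kappa)=\kappa^{-3/2}Q(\kappa+\sigma x)
=\kappa^{-3/2}\Lambda\left(\frac{(\kappa+\sigma x)^4}{(\kappa+g)^{3/2}}\right).
\label{eq:Psi}
\end{equation}
This is a quartic polynomial in $\sigma$. Its leading coefficient is positive, because $g/G<1$ and $\varrho<8/3$ give
\[
Q(x)=\Bigl\langle x^4G^{-3/2}\Bigl(4-\frac{3\varrho g}{2G}\Bigr)\Bigr\rangle>0.
\]
Hence $\Psi_{\min}(\kappa)=\min_\sigma\Psi(\sigma,\kappa)$ is attained, is continuous, and has the sign of $n_2$.

Write $\ell=\kappa+\sigma x$. The first form of $\Lambda$ in Eq.~\eqref{eq:Lambda} gives
\begin{equation}
\Psi=\Bigl\langle4\sigma x\,\kappa^{-3/2}\ell^3G^{-3/2}-\tfrac32\varrho g\,\kappa^{-3/2}\ell^4G^{-5/2}\Bigr\rangle.
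\label{eq:Psi2}
\end{equation}
Set $U=\sigma xG$ and $V=g\ell$, so that $U-V=\kappa(\ell-G)$. Since $\partial_\kappa\ell=\partial_\kappa G=1$, we have
\begin{align*}
\partial_\kappa\bigl(\kappa^{-3/2}\ell^3G^{-3/2}\bigr)
&=-\tfrac32\kappa^{-5/2}\ell^2G^{-5/2}(2U-V),\\
\partial_\kappa\bigl(\kappa^{-3/2}\ell^4G^{-5/2}\bigr)
&=-\tfrac12\kappa^{-5/2}\ell^3G^{-7/2}(8U-5V).
\end{align*}
Neither $g$ nor $\varrho$ depends on $\kappa$. The derivative of the integrand in Eq.~\eqref{eq:Psi2} is therefore
\[
-\tfrac34\kappa^{-5/2}\ell^2G^{-7/2}\bigl[16U^2-8(1+\varrho)UV+5\varrho V^2\bigr].
\]
Completing the square yields the central identity of this paper,
\begin{equation}
\frac{\partial\Psi}{\partial\kappa}
=-\frac3{4\kappa^{5/2}}
\left\langle\frac{\ell^2}{G^{7/2}}
\Bigl\{\bigl[4U-(1+\varrho)V\bigr]^2+(3\varrho-1-\varrho^2)V^2\Bigr\}\right\rangle<0.
\label{eq:monotone}
\end{equation}
The inequality is strict because $V$ vanishes at no more than two points. It holds for every $\sigma$ and every $\kappa>\kappa_s$.

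\subsection{The critical wavenumber}

By Eq.~\eqref{eq:monotone}, $\Psi_{\min}$ is strictly decreasing. It is therefore positive below, and negative above, a single value $\kappa_c\in[\kappa_s,\infty]$. Let $k_c$ be the corresponding wavenumber from Eq.~\eqref{eq:k}. The classification of Sec.~\ref{sec:structure} now proves Eq.~\eqref{eq:main}.

When $\kappa_s<\kappa_c<\infty$, the critical wave is given by the unique solution of
\begin{equation}
\Psi(\sigma,\kappa)=\Psi_\sigma(\sigma,\kappa)=0.
\label{eq:critical}
\end{equation}
At this solution $\Psi_\kappa<0$, and $\Psi_{\sigma\sigma}>0$ because the zero is exactly double by Eq.~\eqref{eq:normal}. For analytic $f$, the implicit function theorem shows that $k_c$ is analytic in $(m,a)$.

To decide when $k_c$ is finite, expand Eq.~\eqref{eq:Psi} for large $\kappa$:
\begin{equation}
\Psi=-\frac32\Lambda(g)
+\frac1\kappa\Bigl[6\sigma^2-6\sigma\Lambda(xg)+\frac{15}8\Lambda(g^2)\Bigr]
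+O(\kappa^{-2}).
\label{eq:large}
\end{equation}
For each $\sigma$, the function $\Psi$ thus decreases strictly to $-\frac32\Lambda(g)$. If $\Lambda(g)\le0$, it is positive for all $\sigma$ and $\kappa$. If $\Lambda(g)>0$, it is eventually negative. Hence
\begin{equation}
k_c=\infty\iff\Lambda(g)\le0.
\label{eq:infinite}
\end{equation}
For Eq.~\eqref{eq:model}, $\Lambda(g)=A_2=(m-\frac16)a^2$, which proves the first equivalence in Eq.~\eqref{eq:extremes}. A wave with $m\le1/6$ lies in the hyperbolic region however far its crest extends into the range where $f''>0$.

The classification has a spectral consequence. Suppose that the Jacobian $\partial(T,M,P)/\partial(E,C_1,c)$ is nonzero. By Refs.~\cite{BJ,JZ}, three distinct real velocities imply that the $L^2(\mathbb R)$ spectrum of the linearized equation is purely imaginary near the origin. A nonreal pair implies unstable spectrum arbitrarily near the origin.

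By Eq.~\eqref{eq:roots}, this Jacobian is a nonzero multiple of $j(j^2-n_1n_2)$, so it does not vanish for $k\le k_c$. It is also analytic in $\kappa$ and nonzero for large $\kappa$, because $\kappa^{3/2}L\to\Lambda$ and the form $\Lambda(pq)$ is nondegenerate. Thus every wave with $k<k_c$ is modulationally stable. Every wave with $k>k_c$ is modulationally unstable, apart from at most isolated values of $k$ at which the cited criterion does not apply.

\subsection{The solitary-wave limit}

Let $b=m-a$ and $G_s=\kappa_s+g$. Solitary waves on the background $b$ have $R=(v-b)^2(c-2W[b,b,v])$. Differentiating $N=\int_{\mathbb R}(v-b)^2dz$ at fixed $b$, and evaluating at height $2a$, we obtain
\begin{equation}
\frac{dN}{dc}=-\mathrm{f.p.}\!\int_b^{b+2a}\frac{(v-b)^4}{R^{3/2}}\,dv=\pi a^2\Pi,
\qquad
\Pi=\Lambda\bigl((1+x)^4G_s^{-3/2}\bigr).
\label{eq:Pi}
\end{equation}
The inequality $dN/dc>0$ is the Vakhitov--Kolokolov stability condition~\cite{BSS,PW}. When this derivative is nonzero, its sign is known to determine the type of sufficiently long waves~\cite{BMR}. The following short argument recovers that fact, includes the degenerate case, and extends the elliptic conclusion to all wavenumbers.

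Put $d=\kappa-\kappa_s$ and $w=1+x$. As $d\downarrow0$, the function $G$ lies between two fixed positive multiples of $d+w$. Hence $(w^iG^{-3/2})'=O((d+w)^{i-5/2})$, and
\[
L(w)=O(d^{-1}),\quad L(w^2)=O(|\ln d|),\quad L(w^3)=O(1),\quad L(w^4)\to\Pi.
\]
Moreover, $L(1)=-\frac32\langle xg'G^{-5/2}\rangle$ lies between two positive multiples of $d^{-2}$. Uniformly for bounded $(\alpha,\beta)$, we therefore have
\begin{equation}
Q(d^{1/2}\alpha+\beta w)=d^2L(1)\,\alpha^4+\Pi\beta^4+o(1).
\label{eq:Qsol}
\end{equation}
If $\Pi>0$, then $Q$ is positive definite for small $d$, so $k_c>0$. If $\Pi\le0$, take $\sigma=\kappa_s$, for which $\ell=d+\kappa_sw$. Equation~\eqref{eq:Qsol} gives $\Psi(\kappa_s,\kappa)\to\kappa_s^{5/2}\Pi\le0$ as $d\downarrow0$. By Eq.~\eqref{eq:monotone}, $\Psi(\kappa_s,\kappa)<0$ for every $\kappa>\kappa_s$, so $k_c=0$. This proves the second equivalence in Eq.~\eqref{eq:extremes}.

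Both alternatives occur for Eq.~\eqref{eq:model}. Write $G_s=(1+x)e(x)$ and define $r(x)$ by
\[
e=A_3x^2+(A_2-A_3)x+A_1-A_2+2A_3,
\qquad
r=\frac{e(1)(1+x)}{2e(x)}.
\]
Since $\Lambda(1+x)=0$ and $r(1)=1$, Eq.~\eqref{eq:rules} gives
\begin{equation}
\Pi=\Bigl(\frac2{e(1)}\Bigr)^{3/2}\Bigl\langle\frac{1-r^{3/2}}{1-x}\Bigr\rangle,
\qquad
\frac{1-r}{1-x}=\frac{A_1-2A_2+2A_3(1-x)}{2e(x)}.
\label{eq:Pi2}
\end{equation}
From Eq.~\eqref{eq:gMG},
\[
A_1-2A_2=a\Bigl[2\Bigl(m-\frac16-\frac a2\Bigr)^2+\frac5{18}-\frac{a^2}2\Bigr].
\]
If $a\le\sqrt5/3$, this is nonnegative, so $r<1$ for $x<1$ and $\Pi>0$. For these amplitudes and every $m>1/6$, the type changes exactly once.

Next take $m=\frac16+\frac25a$ and let $a\to\infty$. Then $A_2/A_3=2$ and $A_1/A_3\to8/5$. For the limiting function $r$, the inequality $1-r^{3/2}<\frac32(1-r)$, valid for $r\ne1$, gives
\[
\Bigl\langle\frac{1-r^{3/2}}{1-x}\Bigr\rangle
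<-\frac32\Bigl\langle\frac{x+1/5}{x^2+x+8/5}\Bigr\rangle
=-\frac3\pi\int_0^\infty\frac{3-2t^2}{9+3t^2+4t^4}\,dt,
\]
where we substituted $x=(1-t^2)/(1+t^2)$. The last integral changes sign under $t\mapsto3/(2t)$, so it vanishes. By continuity, $\Pi<0$ in a neighborhood of $(\frac16+\frac25a,a)$ for every sufficiently large $a$. All periodic waves with such a trough and crest lie in the elliptic region.

These amplitudes are far outside the water-wave regime that motivates Eq.~\eqref{eq:model}. The same solitary-wave profiles arise for the triple-power nonlinear Schr\"odinger equation, for which Liu, Tsai, and Zwiers~\cite{LTZ} computed the curve $dN/dc=0$ numerically.

\subsection{Asymptotics of the transition surface}

In this subsection $f$ is given by Eq.~\eqref{eq:model}. Write
\[
g=\Gamma x+A_2x^2+A_3\chi,
\qquad
\Gamma=A_1+\tfrac52A_3,\qquad \chi=x^3-\tfrac32x.
\]
By Eq.~\eqref{eq:rules}, $\Lambda(\chi)=\Lambda(x\chi)=\Lambda(x^2\chi)=0$ and $\Lambda(\chi^2)=-3/8$.

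Fix $m>1/6$ and let $a\to0$. The function $a^{-2}\Psi(as,\kappa)$ is analytic at $a=0$, where it equals
\[
\frac6\kappa\Bigl(s-\frac{f'}6\Bigr)^2+\frac{(f')^2-3\kappa f''}{24\kappa}.
\]
Derivatives of $f$ are evaluated at $m$. The rescaled system~\eqref{eq:critical} therefore has the nondegenerate solution $s=f'/6$, $\kappa=(f')^2/(3f'')$ at $a=0$. This is the threshold $\Delta=0$ of Ref.~\cite{ODP}.

To go further, consider the trial point $\sigma_*=\Gamma/2$, $\kappa_*=\Gamma^2/(4A_2)$. At this point $G=\ell^2/\kappa_*+A_3\chi$, and
\begin{align*}
\Psi&=-\tfrac32\kappa_*A_3\Lambda(\chi/\ell)+O(a^6)=O(a^6),\\
\Psi_\sigma&=-6\kappa_*A_3\Lambda(x\chi/\ell^2)+O(a^6)=O(a^5).
\end{align*}
Here we expanded $1/\ell$ in powers of $\sigma_*x=O(a)$ and used the three vanishing moments of $\chi$. Both rescaled equations thus have residual $O(a^4)$, and the implicit function theorem gives $\kappa_c=\kappa_*+O(a^4)$.

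Since $\chi$ is odd and $\langle1/\ell\rangle=(\kappa_*^2-\sigma_*^2)^{-1/2}$, Eq.~\eqref{eq:k} yields
\begin{equation}
k_c^2=\kappa_*-A_2+O(a^4)
=\frac{(f')^2}{3f''}+\frac{f'f'''-(f'')^2}{12f''}\,a^2+O(a^4).
\label{eq:kcmid}
\end{equation}
The mean of the critical wave is
\[
\bar v=m+ak_c\langle xG^{-1/2}\rangle=m-\frac{f''}{4f'}\,a^2+O(a^4).
\]
When $m$ is eliminated in favor of $\bar v$, the terms containing $f'''$ cancel and the coefficient of $a^2$ becomes $f''/12$. Thus
\begin{equation}
k_c^2=\frac{(1-2\bar v+6\bar v^2)^2}{6(6\bar v-1)}+\Bigl(\bar v-\frac16\Bigr)a^2+O(a^4),
\label{eq:kcmean}
\end{equation}
which is Eq.~\eqref{eq:shift}. The first-harmonic amplitude used in Ref.~\cite{ODP} is $a+O(a^3)$, so the formula also holds in the variables of that paper. In particular, sufficiently small nonconstant waves on the curve $\Delta=0$ lie in the strictly hyperbolic region.

Now fix any $a>0$ and let $m\downarrow1/6$. Put $A_2=h/\kappa$. By Eq.~\eqref{eq:large}, $\kappa\Psi$ is analytic in $(\sigma,h,1/\kappa)$, and at $1/\kappa=0$ it equals
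\[
6\Bigl(\sigma-\frac\Gamma2\Bigr)^2+\frac38\Gamma^2-\frac{45}{64}A_3^2-\frac32h,
\qquad \Gamma=\frac{5a}{18}+\frac{a^3}2.
\]
The corresponding system~\eqref{eq:critical} has the nondegenerate solution $\sigma=\Gamma/2$, $h=\Gamma^2/4-15A_3^2/32>0$. It persists for small $1/\kappa$. Since $k^2/\kappa\to1$, we obtain
\begin{equation}
\lim_{m\downarrow1/6}\Bigl(m-\frac16\Bigr)k_c(m,a)^2
=\frac{25}{1296}+\frac{5a^2}{72}+\frac{7a^4}{160}.
\label{eq:pole}
\end{equation}
This limit is exact in $a$. Its first two terms agree with Eq.~\eqref{eq:kcmid}.

\section{Extension to Other Convex Fluxes}
\label{sec:other}

The classification~\eqref{eq:main}, the criterion~\eqref{eq:infinite}, and the equivalence of $k_c>0$ with $dN/dc>0$ were derived from condition~\eqref{eq:slope} alone. We verify that condition for three classes of nonlinearities and then show that it cannot simply be dropped.

\subsection{Nonlinearities with at most one transition}

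Suppose first that $\max f'<(2+\sqrt5)\min f'$ on $[m-a,m+a]$. Then $\vartheta<2+\sqrt5$ in Eq.~\eqref{eq:lower}, and condition~\eqref{eq:slope} follows. This gives an explicit range of amplitudes for any smooth $f$ with $f'>0$.

Suppose next that $f$ is a polynomial of degree at most four, nondecreasing and nonconstant on $[m-a,m+a]$. Then $g=(A_1+A_3)x+(A_2+A_4)x^2+A_3x^3+A_4x^4$, and
\[
\frac{5g-2xg'}x=3A_1+xA_2+(3-x^2)A_3+(x-3x^3)A_4.
\]
For fixed $x$, this is the value on the cubic
\[
\tfrac a3f'(m+au)=A_1+4A_2u+10A_3u^2+20A_4u^3
\]
of the linear functional that sends $1,u,u^2,u^3$ to $3$, $x/4$, $(3-x^2)/10$, $(x-3x^3)/20$.

By Luk\'acs's theorem~\cite{Szego}, a polynomial of degree at most three that is nonnegative on $[-1,1]$ is a sum of terms $(1\pm u)(\alpha+\beta u)^2$. For the upper sign, the functional is the quadratic form in $(\alpha,\beta)$ with matrix
\[
\frac1{20}\begin{pmatrix}60+5x&6+5x-2x^2\\6+5x-2x^2&2+(1-x)(4+5x+3x^2)\end{pmatrix}.
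\]
For $|x|\le1$, the displayed diagonal entries are at least $55$ and $2$, and the off-diagonal entry has modulus at most $9$. The matrix is therefore positive definite. The lower sign follows from the symmetry $(x,u)\mapsto(-x,-u)$. Hence $\varrho\le5/2$, and condition~\eqref{eq:slope} holds at every amplitude.

Finally, let $f=v^p$ with integer $1\le p\le8$, and suppose that $b=m-a\ge0$. Up to a constant, $f$ is a nonnegative combination of the powers $(v-b)^n$ with $1\le n\le8$. The inequality $g'<\frac{13}5g/x$ is linear in $f$, so it suffices to treat one such power. Then $G$ equals a constant plus a positive multiple of $t+\dots+t^n$, where $t=(1+x)/2$. The inequality becomes
\[
\sum_{i=0}^{n-1}\Bigl[\tfrac{13}5\bigl(2-2^{\,i+1-n}\bigr)-(i+1)\Bigr]t^i>0
\qquad(0\le t\le1).
\]
The coefficients decrease with $i$, and their sum $\frac{26}5(n-1+2^{-n})-\frac12n(n+1)$ is positive for $1\le n\le8$. All their partial sums are therefore positive, and summation by parts proves the inequality. Thus $\varrho<13/5<(3+\sqrt5)/2$.

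\subsection{Failure for a convex flux of degree eight}

Let $f=v^7$ and $m=0$. Up to a positive factor, $g=x+x^3+x^5+x^7$. Equation~\eqref{eq:rules} gives
\[
\Lambda(g)=0,\qquad\Lambda(xg)=\frac{105}{16},\qquad\Lambda(g^2)=\frac{34923}{1024}.
\]
The minimum over $\sigma$ of the bracket in Eq.~\eqref{eq:large} is
\[
\frac38\bigl[5\Lambda(g^2)-4\Lambda(xg)^2\bigr]=-\frac38\cdot\frac{1785}{1024}<0.
\]
Hence $Q$ takes a negative value at some large $\kappa_1$. It still does so at $\kappa_1$ for a slightly negative $m$, which we now fix. For this $m$, the even Taylor coefficients $A_2,A_4,A_6$ are negative, so $\Lambda(g)<0$. On the circle $\alpha^2+\beta^2=1$,
\[
\kappa^{3/2}Q(\alpha+\beta x)
=6\alpha^2\beta^2+\frac32\beta^4-\frac{3\Lambda(g)}{2\kappa}\alpha^4
+O\bigl(|\beta|\kappa^{-1}+\kappa^{-2}\bigr),
\]
which is positive for all sufficiently large $\kappa$. Section~\ref{sec:structure} does not use condition~\eqref{eq:slope}, so the system is elliptic at $\kappa_1$ and strictly hyperbolic at all sufficiently large wavenumbers. The classification~\eqref{eq:main} therefore fails for this convex flux.

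\section{Conclusions}

The change of type found in Ref.~\cite{ODP} is the zero-amplitude limit of a single analytic surface, which separates all strictly hyperbolic waves of the modified Gardner equation from all elliptic ones. The monotonicity identity~\eqref{eq:monotone} excludes any further transition. As a result, the two ends of a family with fixed trough and crest determine its qualitative behavior. The mid-level decides whether any wave is elliptic, and the Vakhitov--Kolokolov sign decides whether any wave is strictly hyperbolic. At fixed mean, a small finite amplitude moves the threshold to higher wavenumbers, as given by Eq.~\eqref{eq:kcmean}.

We have not determined whether the classification holds for all convex fluxes of degree six. Nor have we located the loss of genuine nonlinearity inside the hyperbolic region, which would be needed to follow large dispersive shocks up to the transition surface.

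\end{document}
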